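\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\III}{I}
\DeclareMathOperator{\Rl}{Re}
\DeclareMathOperator{\Img}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Generalized integration operators: smooth profiles and $H^\infty$]{Generalized Integration Operators on Hardy Spaces: Smooth Profiles and the Endpoint $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized integration operator $T_{g,a}$ is a bilinear Fourier multiplier with a polynomial profile. We allow an arbitrary smooth profile and determine when the resulting operator is bounded or compact from $H^p$ to $H^q$, for all $0<p,q\le\infty$. If $q<\infty$ or $p\le1$, the symbols depend only on the behaviour of the multiplier along the two axes. In the remaining case this rigidity fails, and we classify the symbol classes by a Mellin transform of the profile. In particular, the terms of $T_{g,a}:H^p\to H^\infty$ can cancel when $p>1$, and we find exactly when they do.
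\end{abstract}

\maketitle

\section{Introduction}

For $0<p\le\infty$ let $H^p$ be the Hardy space of the unit disc $\DD$, with quasinorm $\|\cdot\|_p$. An analytic function $g$ is the symbol of the operator
\[
T_gf(z)=\int_0^zf(t)g'(t)\,dt .
\]
Pommerenke \cite{Po} found when $T_g$ is bounded on $H^2$. Aleman and Siskakis \cite{AS} and Aleman and Cima \cite{AC} extended his result to all pairs of Hardy spaces with finite exponents. Writing $\III f(z)=\int_0^zf$, Chalmoukis \cite{Ch} introduced the higher order operators
\[
T_{g,a}f=\III^n\Big(\sum_{l=0}^{n-1}a_lf^{(l)}g^{(n-l)}\Big),\qquad a\in\CC^n\setminus\{0\}.
\]
For $a_0=1$ and $p<\infty$ he showed that $T_{g,a}$ is bounded on $H^p$ exactly when $g\in BMOA$, and compact exactly when $g\in VMOA$. He also treated $T_{g,a}:H^p\to H^q$ for $p<q<\infty$, and conjectured the answer for $q<p$. Chalmoukis and Nikolaidis \cite{CN} proved the conjecture and included the case $a_0=0$; see also Yang and Li \cite{YL}. In these results the symbols depend very little on $a$, and the terms of $T_{g,a}$ never cancel. Operators with values in $H^\infty$ have been studied for $n=1$, notably in \cite{AJS,CPPR}, but apparently not for general $a$.

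Here we treat a much larger class of operators, which need not come from differential expressions, and we allow all exponents $0<p,q\le\infty$. For a bounded function $m$ of two nonnegative integers put
\[
T^m_gf(z)=\sum_{j,k\ge0}m(j,k)\hat f(j)\hat g(k)z^{j+k}.
\]
We call $m$ \emph{admissible} if there is $\Phi\in C^\infty([0,1]^2)$ such that
\[
m(j,k)=\Phi\Big(\frac{k}{j+k},\frac1{j+k}\Big)\quad\text{for all large } j+k,
\]
and the \emph{profile} $\phi(t)=\Phi(t,0)$ satisfies $\phi(0)=0$ and $\phi\not\equiv0$. Taylor's formula for $\Phi$ at the origin gives polynomials $P_i$ with
\[
m(j,k)\sim\sum_{i\ge1}P_i(k)(j+k)^{-i}\qquad(j\to\infty).
\]
The operator $T_{g,a}$ corresponds to the admissible multiplier
\begin{equation}\label{ma}
m(j,k)=\sum_{l}a_l\frac{j^{\underline l}\,k^{\underline{n-l}}}{(j+k)^{\underline n}}\quad(j+k\ge n),\qquad \phi(t)=\sum_la_l(1-t)^lt^{n-l},
\end{equation}
where $j^{\underline l}=j(j-1)\cdots(j-l+1)$. A nonlocal example is $f\mapsto\int_0^1f(t^cz)\,zg'(tz)\,dt$, $c>0$, for which $m=k/(cj+k)$.

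Let $D=z\,d/dz$. For $\alpha\ge0$, the H\"older--Zygmund space $\Lambda_\alpha$ is defined by $g^{(N)}(z)=O((1-|z|)^{\alpha-N})$, with an integer $N>\alpha$. The Bloch tent space $BT^s$ consists of the $g$ for which $(1-|z|)|g'(z)|$ has its nontangential maximal function in $L^s(\TT)$. Thus $\Lambda_0=BT^\infty$ is the Bloch space $\cB$. Throughout,
\[
\alpha=\frac1p-\frac1q,\qquad\text{and}\qquad \frac1s=\frac1q-\frac1p\quad\text{if }q\le p .
\]

\begin{theorem}\label{rigid}
Let $m$ be admissible and $0<p,q\le\infty$, with $q<\infty$ or $p\le1$. The following conditions are necessary and sufficient for $T^m_g:H^p\to H^q$ to be bounded.
\begin{itemize}
\item[(i)] If $q\le p$ and $\phi(1)\ne0$: $g\in H^s$ when $q<p$, and $g\in BMOA$ when $q=p$.
\item[(ii)] If $q\le p$ and $\phi(1)=0$: $g\in BT^s$.
\item[(iii)] If $p<q$: $g\in\Lambda_\alpha$, $P_i(D)g=0$ for all $i<\alpha$, and, when $\alpha$ is an integer, $P_\alpha(D)g\in H^\infty$.
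\end{itemize}
\end{theorem}

For $T_{g,a}$ we have $\phi(1)=a_0$. If $\ell=\max\{l:a_l\neq0\}$, the first nonzero $P_i$ has index $\beta=n-\ell$, and $P_\beta(D)g=a_\ell z^\beta g^{(\beta)}$. So (iii) reads $g\in\Lambda_\alpha$, $g^{(\beta)}\in H^\infty$ or $g^{(\beta)}=0$, according as $\alpha<\beta$, $\alpha=\beta$ or $\alpha>\beta$. We thus recover the boundedness theorems of \cite{Ch,CN}, where the Lipschitz class should be read in the Zygmund sense for integers $\alpha<\beta$. In the whole range of Theorem \ref{rigid}, each term of a bounded $T_{g,a}$ is bounded.

The remaining range is $q=\infty$, $1<p\le\infty$, and there the picture is different. Take $n=2$, $a=(1,-1)$ and $g=\sqrt{1-z}$. Two differentiations show that
\[
\III^2(fg''-f'g')(z)=\frac{1-z}2\int_0^z\frac{f(t)\,dt}{(1-t)^{3/2}}-\frac z2f(0).
\]
This maps $H^2$ into $H^\infty$, by the Cauchy--Schwarz and Fej\'er--Riesz inequalities. Neither of the two terms does, because $\III^2(fg'')(1)=-\frac14\int_0^1f(t)(1-t)^{-1/2}dt$ is unbounded on $H^2$.

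To describe the general situation, let $X_p(m)$ be the set of $g$ for which $T^m_g:H^p\to H^\infty$ is bounded, and define the analytic function
\[
\widetilde\phi(\zeta)=\int_0^1\phi'(t)\Big(\frac{1-t}t\Big)^{\zeta}dt,\qquad|\Rl\zeta|<1 .
\]
Let $\cA_p$ be the space of distributions on $\RR$ of the form
\[
h(\tau)=\frac{\hat H_+(\tau)}{1+e^{-\pi\tau}}+\frac{\hat H_-(\tau)}{1+e^{\pi\tau}},\qquad H_\pm\in L^{p'}(\RR),
\]
normed by $\inf(\|H_+\|_{p'}+\|H_-\|_{p'})$. For $1<p<\infty$, Mikhlin's theorem shows that $\cA_p$ is just $\mathcal FL^{p'}$, the space of Fourier transforms of $L^{p'}$ functions.

\begin{theorem}\label{end}
Let $1<p\le\infty$ and let $m_1,m_2$ be admissible, with profiles $\phi_1,\phi_2$. Put
\[
\Theta(\tau)=\widetilde\phi_2(1/p+i\tau)\big/\widetilde\phi_1(1/p+i\tau),
\]
and let $Z\subset\RR$ be the discrete set where the denominator vanishes. Then $X_p(m_1)\subset X_p(m_2)$ if and only if
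\begin{equation}\label{mult}
\|\Theta h\|_{\cA_p}\le C\|h\|_{\cA_p}\qquad\text{for all } h\in C_c^\infty(\RR\setminus Z).
\end{equation}
For $p<\infty$ this means precisely that $\Theta$ is a Fourier multiplier of $L^p(\RR)$.
\end{theorem}

For the operators $T_{g,a}$ the condition becomes algebraic. With $(\zeta)_l=\zeta(\zeta+1)\cdots(\zeta+l-1)$, set
\[
Q_a(\zeta)=\sum_{l=0}^{n-1}a_l\,(\zeta)_l\,(1-\zeta)_{n-1-l},
\]
and write $X_p(a)$ for the class associated with \eqref{ma}.

\begin{cor}\label{poly}
Let $1<p\le\infty$ and let $a\in\CC^n$, $b\in\CC^{n'}$ be nonzero. Then $X_p(a)\subset X_p(b)$ if and only if $Q_b/Q_a$ is bounded on the line $\Rl\zeta=1/p$. In particular, for operators from $H^p$ to $H^\infty$:
\begin{itemize}
\item[(i)] $T_{g,a}$ has the same symbols as $T_g$ if and only if $a_l=c\binom{n-1}l$ for a constant $c\neq0$;
\item[(ii)] the symbol classes of $f\mapsto\III^n(fg^{(n)})$ decrease strictly with $n$;
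\item[(iii)] if $a_0\ne0$, boundedness of $T_{g,a}$ forces that of each of its terms if and only if $\sum_l(-1)^la_l\ne0$ and $Q_a$ has no zero on the line.
\end{itemize}
\end{cor}

Compactness has a single description for all exponents. We write $g^w(z)=g(wz)$.

\begin{theorem}\label{compact}
Let $m$ be admissible and $0<p,q\le\infty$. A bounded $T^m_g:H^p\to H^q$ is compact if and only if $\|T^m_{g^r}-T^m_g\|\to0$ as $r\to1^-$ and, when $\alpha$ is a positive integer, $P_\alpha(D)g=0$. In the range of Theorem \ref{rigid}, the first condition may be replaced by the requirement that $g$ lie in the closure of the polynomials in the relevant space $H^s$, $BMOA$, $BT^s$ or $\Lambda_\alpha$.
\end{theorem}

Proposition \ref{test} below tests whether a given $g$ belongs to $X_p(m)$. For $p=2$ it reads
\[
\sup_{z\in\DD}\int_0^\infty\Big|\sum_{k\ge1}\phi\Big(\frac k{\xi+k}\Big)\hat g(k)z^k\Big|^2d\xi<\infty .
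\]
Like the criterion of \cite{CPPR} for $T_g$, this test rests on duality, and we do not claim to reduce it to a size condition on $g$. The main point at the endpoint is the classification in Theorem \ref{end}.

Upper estimates for smooth bilinear multipliers go back to Coifman and Meyer \cite{CM} (see \cite{GK} for Hardy spaces), and ours follow the usual pattern. The closest converse results known to us concern paraproducts \cite{Sh} and fractional versions of $T_g$ \cite{BMNP}. For $q<p$ we borrow the use of random signs from Luecking \cite{Lu}, its combination with sparse families from Hyt\"onen \cite{Hy}, and a construction of bounded functions from Jones \cite{Jo}.

Section \ref{Prel} collects the Littlewood--Paley estimates and three lemmas on the half-line. The theorems are proved in Section \ref{Proofs}.

\subsection*{Notation} We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions and scales involved, and $A\eqsim B$ if also $B\lesssim A$. On $\TT=\RR/2\pi\mathbb Z$, $|x|$ is the distance to $0$, and $F(x)$ stands for $F(e^{ix})$. We put $\sigma(D)f=\sum\sigma(k)\hat f(k)z^k$; negative powers of $D$ annihilate constants. On $\RR$, $\hat H(\xi)=\int H(x)e^{-ix\xi}dx$, and $1/p+1/p'=1$.

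\section{Preliminary Results}\label{Prel}

Fix $A=2+1/p+1/q$ and let
\[
M_\lambda F(x)=\sup_y|F(y)|(1+\lambda|x-y|)^{-A}
\]
be the Peetre maximal function. If $\sigma$ ranges over a bounded subset of $C_c^\infty(0,\infty)$ and $\lambda\gtrsim1$, Poisson summation gives, for every $N$,
\begin{equation}\label{kernel}
\Big|\sum_k\sigma(k/\lambda)e^{ikx}\Big|\lesssim\lambda(1+\lambda|x|)^{-N},\qquad\text{hence}\quad M_\lambda\big(\sigma(D/\lambda)F\big)\lesssim M_\lambda F .
\end{equation}
For a family of functions $G_\lambda$ on $\TT$ let $\mathcal G(x)=\sup\{|G_\lambda(y)|:|x-y|<1/\lambda\}$. Then $M_\lambda G_\lambda$ is dominated by the $A$-th power of the Hardy--Littlewood maximal function of $\mathcal G^{1/A}$. As in \cite{FS}, it follows that
\begin{equation}\label{FS}
\|\sup_\lambda M_\lambda G_\lambda\|_s\lesssim\|\mathcal G\|_s .
\end{equation}

Choose a smooth $\chi$ supported in $[1/4,1]$ with $\sum_{\mu\ge1}\chi(2^{-\mu}\xi)=1$ for $\xi\ge1$. Put
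\[
f_0=f(0),\qquad f_\mu=\chi(2^{-\mu}D)f\quad(\mu\ge1),\qquad f_\mu^*=M_{2^\mu}f_\mu,\qquad f^*=\sup_\mu f_\mu^* .
\]
We use the following standard facts \cite{Os,ST}. For $0<p\le\infty$,
\begin{equation}\label{max}
\|f^*\|_p\lesssim\|f\|_p,\qquad\|f_\mu^*\|_\infty\lesssim2^{\mu/p}\|f\|_p .
\end{equation}
For $p<\infty$, a constant $F_0$ and polynomials $F_l$ with spectrum in $[2^{l-2},2^{l+1}]$, $l\geq1$,
\begin{equation}\label{LP}
\Big\|\Big(\sum_\mu(f_\mu^*)^2\Big)^{1/2}\Big\|_p\eqsim\|f\|_p,\qquad\Big\|\sum_lF_l\Big\|_p\lesssim\Big\|\Big(\sum_l|F_l|^2\Big)^{1/2}\Big\|_p .
\end{equation}
The same holds with $q$ in place of $p$. We may take
\[
\|g\|_{\Lambda_\alpha}=\sup_\nu2^{\alpha\nu}\|g_\nu\|_\infty,\qquad\|g\|_{BT^s}=\|g^*\|_s .
\]
For the second norm, one inequality follows on applying \eqref{kernel} to $\sum_\nu(1-r)Dr^Dg_\nu$. For the other, recover $g_\nu$ from $2^{-\nu}De^{-2^{-\nu}D}g$ by \eqref{kernel} and use \eqref{FS}. Recall that $H^s\subset BT^s$ and $BMOA\subset\cB$.

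A smooth function $\sigma$ on $[0,\infty)^2$ is \emph{controlled} by $W$ if $|(\xi\partial_\xi)^u(\eta\partial_\eta)^v\sigma|\le C_{uv}W$ for all $u,v$. We say that $\sigma$ has \emph{type} $(\beta_1,\beta_2)$, or is \emph{small}, if it is controlled respectively by
\[
W=\frac{(1+\xi)^{\beta_1}(1+\eta)^{\beta_2}}{(1+\xi+\eta)^{\beta_1+\beta_2}}\qquad\text{or}\qquad W=\frac1{1+\xi+\eta}.
\]
Localize $\sigma$ to a dyadic rectangle and apply the two-variable form of \eqref{kernel}, freezing a variable at $0$ if the corresponding index is $0$. This gives
\begin{equation}\label{basic}
|T^\sigma_{g_\nu}f_\mu|\lesssim W(2^\mu,2^\nu)\,f_\mu^*\,g_\nu^*\qquad\text{on }\TT .
\end{equation}

We extend an admissible $m$ smoothly to $[0,\infty)^2$, so that $m=\Phi(t,h)$ outside a compact set, where $t=\eta/(\xi+\eta)$ and $h=1/(\xi+\eta)$. The fields $\xi\partial_\xi$ and $\eta\partial_\eta$ send each of $t$, $1-t$, $h$ to itself times a polynomial in $t$. With smooth $\Phi_1,\Phi_2$ we have
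\[
\Phi=\phi(t)+h\Phi_2=\phi(1)t+t(1-t)\Phi_1+h\Phi_2 .
\]
Let $m_\phi(j,k)=\phi(k/(j+k))$ and $m_\phi(0,0)=0$. These identities, and Taylor's formula of order $N\ge0$ at the origin, yield
\begin{align}
T^m_g&=\phi(1)T_g+T_g^\sigma,&&\sigma\text{ of type }(1,1),\label{D1}\\
T^m_gf&=\sum_{i=1}^ND^{-i}\big(fP_i(D)g\big)+T^{\sigma_N}_gf,&&\sigma_N\text{ of type }(0,N+1),\label{D2}\\
T^m_g&=T_g^{m_\phi}+T_g^{\sigma'},&&\sigma'\text{ small}.\label{D3}
\end{align}
In particular $m=\sigma_0$ has type $(0,1)$.

\begin{lem}\label{upper}
\begin{itemize}
\item[(a)] If $q\le p$, $q<\infty$ and $\sigma$ has type $(1,1)$, then $\|T^\sigma_gf\|_q\lesssim\|g\|_{BT^s}\|f\|_p$.
\item[(b)] Let $p<q$, with $q<\infty$ or $p\le1$. If $\sigma$ has type $(0,\beta)$ with $\beta>\alpha$, then $\|T^\sigma_gf\|_q\lesssim\|g\|_{\Lambda_\alpha}\|f\|_p$. Also $\|D^{-\alpha}f\|_q\lesssim\|f\|_p$.
\item[(c)] If $1<p\le\infty$ and $\sigma$ is small, then $\|T^\sigma_gf\|_\infty\lesssim\|g\|_{\Lambda_{1/p}}\|f\|_p$.
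\end{itemize}
\end{lem}

\begin{proof}
The series $\sum_{\mu,\nu}T^\sigma_{g_\nu}f_\mu$ converges locally uniformly, so it is enough to bound its partial sums.

(a) Let $F_l$ be the sum of the terms with $\max(\mu,\nu)=l$. By \eqref{basic},
\[
|F_l|\lesssim\rho_l\max_{\nu\le l}g_\nu^*,\qquad\rho_l=\sum_{\mu\le l}2^{\mu-l}f_\mu^* .
\]
If $p<\infty$, the claim follows from \eqref{LP} and the inequalities of Young and H\"older.

Let $p=\infty$ and $\|f\|_\infty=1$. We have the Carleson estimate $\sum_{2^{-\mu}\le|J|}\int_J(f_\mu^*)^2\lesssim|J|$ for all arcs $J$ \cite{FJ}, and the $\rho_l$ inherit it. Both factors in the bound for $F_l$ are comparable to constants on each dyadic arc of generation $l$. It remains to apply \eqref{LP} and the dyadic form of the product theorem for tent spaces \cite{CV}: if $\sum_{I\subset J}\rho_I^2|I|\lesssim|J|$ for all dyadic $J$, then
\[
\Big\|\Big(\sum_I\rho_I^2\gamma_I^2\mathbf 1_I\Big)^{1/2}\Big\|_q\lesssim\|\sup_I|\gamma_I|\mathbf 1_I\|_q .
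\]

(b) Summing \eqref{basic} over $\nu$ bounds $|T^\sigma_gf|$ by a multiple of $\|g\|_{\Lambda_\alpha}S$, where $S=\sum_\mu2^{-\alpha\mu}f_\mu^*$. Likewise $|D^{-\alpha}f|\lesssim S$. Let $\|f\|_p=1$. If $q<\infty$, then \eqref{max} and Hedberg's splitting \cite{He} give
\[
S\lesssim\sum_\mu2^{-\alpha\mu}\min(f^*,2^{\mu/p})\lesssim(f^*)^{p/q},
\]
so $\|S\|_q\lesssim1$. If $q=\infty$ and $p\le1$, use the Hardy--Littlewood inequality \cite[Theorem 5.11]{Du}:
\[
\|S\|_\infty\lesssim\int_0^1(1-r)^{1/p-1}\max_{|z|=r}|f(z)|\,dr\lesssim1 .
\]

(c) Use \eqref{basic}, \eqref{max} and the convergence of $\sum_{\mu,\nu}2^{-\max(\mu,\nu)}2^{(\mu-\nu)/p}$.
\end{proof}

Let $R_tf(z)=f(e^{it}z)$. Then $T^m_{g^w}=R_tT^m_gR_{-t}$ for $w=e^{it}$.

\begin{lem}\label{dil}
For operators from $H^p$ to $H^q$, $\|T^m_g\|=\sup_{r<1}\|T^m_{g^r}\|$. If $T^m_g$ is bounded and $\|R_tT^m_gR_{-t}-T^m_g\|\to0$ as $t\to0$, then $\|T^m_{g^r}-T^m_g\|\to0$ as $r\to1^-$.
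\end{lem}

\begin{proof}
For $z\in\DD$, the function $w\mapsto T^m_{g^w}f(z)$ is analytic near $\overline\DD$. Let $\kappa=\min(q,1)$ and let $\omega_r$ be harmonic measure at $r$. Subharmonicity if $q<1$, and Minkowski's inequality otherwise, give
\[
\|T^m_{g^r}f-F\|_q^\kappa\le\int_\TT\|R_tT^m_gR_{-t}f-F\|_q^\kappa\,d\omega_r(t).
\]
Take $F=0$ and $F=T_g^mf$, and note that $T^m_{g^r}f\to T^m_gf$ locally uniformly.
\end{proof}

In the rest of this section $1<p\le\infty$. Let $E$ be the Banach space of distributions $c$ on $(0,\infty)$ with
\[
\|c\|_E=\inf\{\|H\|_{L^{p'}(\RR)}:\hat H=c\text{ on }(0,\infty)\}<\infty .
\]
Thus $E=L^{p'}/H^{p'}(\CC_-)$, where $\CC_-$ is the lower half-plane, and its dual is $H^p(\CC_-)$ under the pairing $\int HF$. The dilations
\[
U_\lambda c(\xi)=\lambda^{-1/p}c(\xi/\lambda)
\]
correspond to $H\mapsto\lambda^{1/p'}H(\lambda\,\cdot)$, and form a strongly continuous group of isometries of $E$. For a finite measure $\omega$ on $(0,\infty)$ put
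\[
\omega*c=\int U_\lambda c\,d\omega(\lambda),\qquad\hat\omega(\tau)=\int\lambda^{i\tau}d\omega(\lambda).
\]

To a profile $\phi$ we attach $\psi(\xi)=\phi(1/(1+\xi))$, so that $m_\phi(j,k)=\psi(j/k)$ for $k\geq1$. It satisfies $|\psi^{(u)}(\xi)|\lesssim(1+\xi)^{-1-u}$. A smooth extension of $\psi$ vanishing for $\xi\le-1$ is the Fourier transform of a function $H^\psi$ which decreases rapidly and has at most a logarithmic singularity at $0$. Hence $\psi\in E$. For the same reason $\xi\psi'\in E$, and so $\lambda\mapsto U_\lambda\psi$ is continuously differentiable in $E$.

For a function $c$ on $[0,\infty)$ let $|c|_p$ be the supremum of $|\sum_jc(j)\hat f(j)|$ over the polynomials with $\|f\|_p\le1$. By the theorems of Hahn--Banach and F. and M. Riesz, this is the least norm of a function $h\in L^{p'}(\TT)$ with $\hat h(j)=c(j)$ for $j\ge0$.

\begin{lem}\label{sample}
If $c\in C^1[0,\infty)$ and $|c'(\xi)|\le B(1+\xi)^{-1-1/p}$, then $\|c\|_E+B\eqsim|c|_p+B$.
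\end{lem}

\begin{proof}
Choose $\vartheta$ with $\hat\vartheta\in C_c^\infty(-1,1)$ and $\sum_j\hat\vartheta(\xi-j)=1$. Given $h$ as above, the function $H=h\vartheta$ on $\RR$ has $\|H\|_{p'}\lesssim\|h\|_{p'}$, and for $\xi\ge0$
\[
e(\xi):=\hat H(\xi)-c(\xi)=\sum_{j\ge0}(c(j)-c(\xi))\hat\vartheta(\xi-j).
\]
Thus $|e|+|e'|\lesssim B(1+\xi)^{-1-1/p}$. The even extension of $e$ is in $W^{1,2}(\RR)$, so its inverse Fourier transform is integrable. If $p<\infty$ that transform is also bounded, as $e\in L^1$. Hence $\|e\|_E\lesssim B$.

Conversely, let $\hat H=c$ on $(0,\infty)$. A constant multiple $h$ of the periodization of $H\vartheta$ satisfies $\|h\|_{p'}\lesssim\|H\|_{p'}$ and
\[
\hat h(j)=\int c(\xi)\hat\vartheta(j-\xi)\,d\xi=c(j)+O(Bj^{-1-1/p}),\qquad j\ge1 .
\]
The errors lie in $\ell^2$, and in $\ell^1$ if $p<\infty$. So they are the coefficients of a function with $L^{p'}$ norm $O(B)$. Finally $|c(0)|\le|c(1)|+B\lesssim\|H\|_{p'}+B$.
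\end{proof}

\begin{lem}\label{sep}
For $e\in E$ and $M\ge1$, $\ \lim_{\lambda\to\infty}\big\|\sum_{l=1}^MU_{\lambda^l}e\big\|_E=M^{1/p'}\|e\|_E$.
\end{lem}

\begin{proof}
Let $H$ represent $e$ with almost minimal norm. Let $F$ in the unit ball of $H^p(\CC_-)$ be such that $\int HF$ is close to $\|e\|_E$. If $p=\infty$, multiply $F$ by $ix(ix+\eps)^{-1}(1+i\eps x)^{-1}$ with $\eps$ small, so that it tends to $0$ at $0$ and at $\infty$.

Now $H$ and $F$ can be approximated, in $L^{p'}$ and $L^p$ respectively, by functions with compact support in $\RR\setminus\{0\}$. The dilates of these functions by different powers of a large $\lambda$ have disjoint supports. So, as $\lambda\to\infty$, the sums $\sum_l\lambda^{l/p'}H(\lambda^lx)$ and $\sum_l\lambda^{l/p}F(\lambda^lx)$ have norms tending to $M^{1/p'}\|H\|_{p'}$ and $M^{1/p}\|F\|_p$, while their pairing tends to $M\int HF$. This gives both inequalities.
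\end{proof}

\begin{lem}\label{mellin}
Write $\zeta=1/p+i\tau$ and $\gamma(\tau)=2\Gamma(1+\zeta)\cosh(\pi\tau/2)$. For every finite measure $\omega$,
\[
\|\omega*\psi\|_E\eqsim\big\|\hat\omega(\tau)\widetilde\phi(\zeta)/\gamma(\tau)\big\|_{\cA_p}.
\]
\end{lem}

\begin{proof}
The map $H\mapsto(H_+,H_-)$, where $H_\pm(y)=e^{y/p'}H(\pm e^y)$, is an isomorphism of $L^{p'}$ onto $L^{p'}\oplus L^{p'}$. Consider the distribution
\[
\mathcal MH(\tau)=e^{-i\pi\zeta/2}\hat H_+(\tau)+e^{i\pi\zeta/2}\hat H_-(\tau),
\]
which equals $\int H(x)(ix)^{-\zeta}dx$ when this integral converges absolutely. Its value on $\beta\in C_c^\infty(\RR)$ is $\int HF_\beta$, with $F_\beta(x)=\int\beta(\tau)(ix)^{-\zeta}d\tau$.

The functions $F_\beta$ form a weak$^*$ dense subspace of $H^p(\CC_-)$. Indeed, $F\mapsto G(w)=e^{w/p}F(-ie^w)$ identifies this space with the Hardy space of the strip $|\Img w|<\pi/2$. There the $F_\beta$ become the functions with Fourier transform in $C_c^\infty$. Any $G$ is the weak$^*$ limit of $e^{-\eps w^2}G((1-\eps)w)$. The Fourier transform of this function, with its derivatives, is $O(e^{-c|\tau|})$ for some $c>\pi/2$, and may therefore be truncated.

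It follows that $\mathcal MH=0$ exactly when $\hat H=0$ on $(0,\infty)$. Hence $H\mapsto\mathcal MH/(2\cosh(\pi\tau/2))$ induces an isomorphism of $E$ onto $\cA_p$. It turns $U_\lambda$ into multiplication by $\lambda^{i\tau}$.

It remains to compute the image of $\psi$. For $0<\Rl\zeta<1$, a change of variable and an integration by parts give the first equality in
\begin{equation}\label{mel}
\widetilde\phi(\zeta)=\zeta\int_0^\infty\psi(\xi)\xi^{\zeta-1}d\xi=\Gamma(1+\zeta)\int_\RR H^\psi(x)(ix)^{-\zeta}dx .
\end{equation}
For the second, insert a factor $e^{-\eps\xi}$, apply Fubini's theorem and let $\eps\to0$. By continuity the outer terms also agree on $\Rl\zeta=0$.
\end{proof}

By \eqref{mel} and uniqueness for the Mellin transform, $\widetilde\phi\not\equiv0$. So the set $Z$ in Theorem \ref{end} is indeed discrete.

\section{Proofs of the Main Theorems}\label{Proofs}

\subsection{Boundedness}

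\subsection*{Proof of Theorem \ref{rigid}} The main step is the following necessary condition, valid for all exponents.

\begin{prop}\label{lower}
Let $m$ be admissible, $0<p,q\le\infty$, and let $T=T^m_g:H^p\to H^q$ be bounded. There is $K$, independent of $g$, such that with $R=\|T\|+\sum_{k\le K}|\hat g(k)|$,
\[
\|g\|_{\Lambda_\alpha}\lesssim R\quad\text{if }p\le q,\qquad\|g\|_{BT^s}\lesssim R\quad\text{if }q<p .
\]
\end{prop}

\begin{proof}
\emph{Step 1: recovering $g$ from $T$.} Choose $\xi_0>0$ with $\phi(1/(1+\xi_0))\ne0$. Let $u\geq0$ be a smooth bump supported in a small neighbourhood of $\xi_0$, and let $v(\xi)=u(\xi-1)$. Define
\[
u_{\lambda,y}(z)=\frac1\lambda\sum_ju(j/\lambda)e^{-ijy}z^j,\qquad L_{\lambda,y}F=\big(v(D/\lambda)F\big)(e^{iy}).
\]
A direct computation gives $L_{\lambda,y}Tu_{\lambda,y}=G_\lambda(y)$, where
\[
G_\lambda=w_\lambda(D/\lambda)g,\qquad w_\lambda(\eta)=\frac1\lambda\sum_ju(j/\lambda)\,v(j/\lambda+\eta)\,m(j,\lambda\eta).
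\]
The $w_\lambda$ form a bounded subset of $C_c^\infty(0,\infty)$. As $\lambda\to\infty$ they converge uniformly to
\[
\int u(\xi)v(\xi+\eta)\,\phi\Big(\frac\eta{\xi+\eta}\Big)d\xi,
\]
which is nonzero at $\eta=1$ if the support of $u$ is small enough. So $|w_\lambda|\gtrsim1$ on a fixed neighbourhood of $1$ for $\lambda\ge\lambda_0$, and we may assume $\lambda_0\geq 2$.

Split $\chi$ into finitely many pieces with short supports, and divide each piece by a suitable $w_\lambda(\cdot/\lambda)$. For large $\nu$ this writes $g_\nu$ as a sum of boundedly many terms $\sigma(D/\lambda)G_\lambda$, with $\lambda\eqsim2^\nu$ and $\sigma$ as in \eqref{kernel}. Therefore
\begin{equation}\label{rec}
g_\nu^*\lesssim\sup\{M_\lambda G_\lambda:\lambda\ge\lambda_0,\ \lambda\eqsim2^\nu\}\qquad(\nu\ge\nu_0).
\end{equation}
The remaining $g_\nu$ involve only finitely many coefficients of $g$.

By \eqref{kernel} and \eqref{max}, $\|u_{\lambda,y}\|_p\lesssim\lambda^{-1/p}$ and $|L_{\lambda,y}F|\lesssim\lambda^{1/q}\|F\|_q$. Thus $|G_\lambda|\lesssim\lambda^{-\alpha}\|T\|$, which settles the case $p\le q$.

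\emph{Step 2: a sparse family.} From now on $q<p$. By Lemma \ref{dil} and Fatou's lemma we may assume that $g$ is analytic near $\overline\DD$, so that $\|g^*\|_s<\infty$.

To each pair $\lambda=\lambda_I\ge\lambda_0$, $y=y_I$ associate the arc $I=\{x:|x-y|<1/\lambda\}$ and the number $b_I=|G_\lambda(y)|$. We write $u_I$ and $L_I$ accordingly. By \eqref{rec} and \eqref{FS},
\begin{equation}\label{gstar}
\|g^*\|_s\lesssim R+\|\sup_Ib_I\mathbf 1_I\|_s .
\end{equation}
By monotone convergence it suffices to estimate the last term for a finite collection of arcs.

We select arcs in the manner of C\'ordoba and Fefferman \cite{CF}. Go through them in order of decreasing $b_I$, and keep an arc if at most half of it is covered by those already kept. The resulting family $\cS$ is sparse: its members contain pairwise disjoint subsets of at least half their length. In particular,
\begin{equation}\label{sparse}
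\sum_{I\in\cS}|I|\inf_IF\lesssim\int_\TT F\qquad(F\ge0).
\end{equation}
Every arc with $b_I>t$ is more than half covered by arcs $J\in\cS$ with $b_J>t$. The weak type $(1,1)$ maximal inequality, integrated against $t^{s-1}dt$, gives
\begin{equation}\label{sel}
\|\sup_Ib_I\mathbf 1_I\|_s^s\lesssim\sum_{I\in\cS}b_I^s|I| .
\end{equation}

\emph{Step 3: test functions.} We modify the $u_I$ following \cite{Jo}, so that they can also be used for $p=\infty$. Order $\cS$ linearly by increasing length, and denote this order by $\preceq$. Put
\[
z_I=(1-\lambda_I^{-1})e^{iy_I},\qquad H_I(z)=(1-|z_I|)\frac{1+\bar z_Iz}{1-\bar z_Iz},\qquad V_I=\sum_{J\preceq I}H_J .
\]
On $\TT$ we have $|u_I|\lesssim\Rl H_I$, by \eqref{kernel}. By \eqref{sparse}, the members of $\cS$ contained in any arc have total length at most a constant times the length of that arc. Hence
\[
\Rl V_I(z_I)\lesssim\sum_{J\preceq I}\frac{|I||J|}{(|I|+|y_I-y_J|)^2}\lesssim1 .
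\]
For $0<\eps<1$ let $W_I=\exp\big(-\eps(V_I-i\Img V_I(z_I))\big)$ and $f_I=u_IW_I$. Then $|W_I|\le1$, and on $\TT$
\[
\sum_{I\in\cS}|f_I|\lesssim\sum_{I\in\cS}(\Rl H_I)\,e^{-\eps\Rl V_I}\le\int_0^\infty e^{-\eps t}dt=\frac1\eps .
\]
Also $\int|f_I|^{\min(p,1)}\lesssim|I|$. H\"older's inequality for $p\ge1$, and subadditivity for $p<1$, give
\begin{equation}\label{synth}
\Big\|\sum_{I\in\cS}c_If_I\Big\|_p\le C_\eps\Big(\sum_{I\in\cS}|c_I|^p|I|\Big)^{1/p},
\end{equation}
with the usual interpretation for $p=\infty$.

Next we compare $f_I$ with $u_I$. The Poisson integral of $|1-W_I|^2$ at $z_I$ is at most $2-2W_I(z_I)\lesssim\eps$. Since $\lambda_I|u_I|$ is dominated by the Poisson kernel at $z_I$, the function $e_I=f_I-u_I$ satisfies $\lambda_I\|e_I\|_1\lesssim\sqrt\eps$. Its spectrum lies in $\{j\gtrsim\lambda_I\}$.

Now $L_ITe_I=T^\sigma_ge_I(y_I)$, where $\sigma=m(\xi,\eta)\,v((\xi+\eta)/\lambda_I)$ has type $(0,1)$, uniformly in $I$. Only the pieces with $2^\mu\eqsim\lambda_I$ and $2^\nu\lesssim\lambda_I$ contribute. For these, $\|(e_I)_\mu\|_\infty\lesssim\sqrt\eps$ and $g_\nu^*(y_I)\lesssim\inf_Ig^*$. Summing \eqref{basic} over them, we obtain
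\begin{equation}\label{err}
b_I\le d_I+C\sqrt\eps\,\inf_Ig^*,\qquad\text{where } d_I=|L_ITf_I| .
\end{equation}

\emph{Step 4: random signs.} Since $|L_IF|\lesssim\inf_IF^*$, \eqref{sparse} and \eqref{max} give $\sum_{\cS}|L_IF|^q|I|\lesssim\|F\|_q^q$. Apply this to $F=T\sum_{\cS}\pm c_Jf_J$, where $c_J=d_J^{s/p}$, or $c_J=1$ if $p=\infty$. The average of $|L_IF|^q$ over all signs is at least $\frac12(c_Id_I)^q=\frac12d_I^s$. So \eqref{synth} yields
\[
\sum_{\cS}d_I^s|I|\le C_\eps\|T\|^q\Big(\sum_{\cS}d_I^s|I|\Big)^{q/p},
\qquad\text{that is,}\qquad\Big(\sum_{\cS}d_I^s|I|\Big)^{1/s}\le C'_\eps\|T\| .
\]
Combining this with \eqref{gstar}, \eqref{sel}, \eqref{err} and \eqref{sparse}, we get
\[
\|g^*\|_s\le C''_\eps R+C\sqrt\eps\,\|g^*\|_s .
\]
The last term is absorbed by taking $\eps$ small.
\end{proof}

We now prove (i) and (ii). By \cite{AC}, for $q\le p<\infty$ the norm of $T_g:H^p\to H^q$ is comparable to the norm of $g-g(0)$ in $H^s$ if $q<p$, and in $BMOA$ if $q=p$. This remains true for $q<p=\infty$, because
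\[
T_g1=g-g(0),\qquad T_gf=fg-f(0)g(0)-T_fg,\qquad H^\infty\subset BMOA .
\]
Both the boundedness of $T^m_g$ and the conditions in (i) and (ii) imply $g\in BT^s$. For such $g$, \eqref{D1} and Lemma \ref{upper}(a) show that $T^m_g$ is bounded exactly when $\phi(1)T_g$ is. This proves (i) and (ii).

For (iii), Proposition \ref{lower} allows us to assume $g\in\Lambda_\alpha$. Let $N=\lfloor\alpha\rfloor$ and $h_i=P_i(D)g$. By \eqref{D2} and Lemma \ref{upper}(b), $T^m_g$ is bounded exactly when
\[
Sf=\sum_{i=1}^ND^{-i}(fh_i)
\]
is. Under the stated conditions, either $S=0$ or $Sf=D^{-\alpha}(fh_\alpha)$ with $h_\alpha\in H^\infty$. In both cases $S$ is bounded, by the same lemma.

Conversely, let $S$ be bounded and nonzero, and let $i$ be the least index with $h_i\not\equiv0$. For $1/2\le|w|<1$ consider the unit vector of $H^p$
\[
F_w(z)=z\Big(\frac{z-w}{1-\bar wz}\Big)^{N-i}\frac{(1-|w|^2)^{1/p}}{(1-\bar wz)^{2/p}} .
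\]
Only the $i$-th term of $S$ contributes to $D^NSF_w(w)$, and so
\[
|h_i(w)|(1-|w|)^{i-N-1/p}\eqsim|D^NSF_w(w)|\lesssim(1-|w|)^{-N-1/q}\|SF_w\|_q .
\]
That is,
\begin{equation}\label{crit}
|h_i(w)|\lesssim(1-|w|)^{\alpha-i}\|SF_w\|_q .
\end{equation}
The maximum principle excludes $i<\alpha$. Hence $i=\alpha$ and $h_\alpha\in H^\infty$. \qed

\subsection*{Proof of Theorem \ref{end}} Let $1<p\le\infty$. For $z\in\DD$ define
\[
c_z(\xi)=\sum_{k\ge1}\hat g(k)z^k\psi(\xi/k),\qquad\cN_\phi(g)=\sup_{z\in\DD}\|c_z\|_E .
\]
Note that $c_z=\omega_z*\psi$ for the finite measure $\omega_z=\sum_kk^{1/p}\hat g(k)z^k\delta_k$.

\begin{prop}\label{test}
A function $g$ belongs to $X_p(m)$ if and only if $\cN_\phi(g)<\infty$. Modulo constants, $X_p(m)$ is a Banach space with norm $\cN_\phi$, continuously embedded in $\Lambda_{1/p}$.
\end{prop}

\begin{proof}
Choose $u\in C_c^\infty(0,\infty)$ such that $w(\eta)=\int u(\xi)\psi(\xi/\eta)\,d\xi$ is nonzero at $\eta=1$. By H\"older's inequality,
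\[
\Big|\sum_{k\ge1}w(k/\lambda)\hat g(k)z^k\Big|=\Big|\frac1\lambda\int u(\xi/\lambda)c_z(\xi)\,d\xi\Big|\lesssim\lambda^{-1/p}\cN_\phi(g).
\]
Dividing by $w$ near $1$, as in the proof of \eqref{rec}, we get $\|g-g(0)\|_{\Lambda_{1/p}}\lesssim\cN_\phi(g)$. Since $\cN_\phi$ is lower semicontinuous under locally uniform convergence, it is a complete norm modulo constants.

In view of this estimate and Proposition \ref{lower}, we may assume $g\in\Lambda_{1/p}$ when proving the equivalence. By \eqref{D3} and Lemma \ref{upper}(c) we may then replace $m$ by $m_\phi$. For a polynomial $f$ and $z=re^{it}$,
\[
T^{m_\phi}_{g^r}f(e^{it})=\sum_jc_z(j)\hat f(j)e^{ijt}.
\]
So Lemma \ref{dil} gives $\|T^{m_\phi}_g\|=\sup_z|c_z|_p$. Applying \eqref{kernel} to the dyadic pieces of $\eta\mapsto\eta^{-1}\psi'(\xi/\eta)$, and using $p>1$, we find
\[
|c_z'(\xi)|\lesssim\|g\|_{\Lambda_{1/p}}\sum_\nu2^{-\nu(1+1/p)}(1+2^{-\nu}\xi)^{-2}\lesssim\|g\|_{\Lambda_{1/p}}(1+\xi)^{-1-1/p}.
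\]
Lemma \ref{sample} finishes the proof.
\end{proof}

The next proposition removes the supremum over $z$. The idea is to repeat one piece of symbol at many widely separated scales, so that a single boundary point dominates.

\begin{prop}\label{local}
The inclusion $X_p(m_1)\subset X_p(m_2)$ holds if and only if there is $C$ such that
\begin{equation}\label{conv}
\|\omega*\psi_2\|_E\le C\|\omega*\psi_1\|_E\qquad\text{for all finite measures }\omega .
\end{equation}
\end{prop}

\begin{proof}
Sufficiency follows from Proposition \ref{test}, on taking $\omega=\omega_z$. If the inclusion holds, the closed graph theorem gives $\cN_{\phi_2}\le C\cN_{\phi_1}$. We prove \eqref{conv} with this $C$. By the strong continuity of $U_\lambda$ it suffices to consider $d\omega=\theta(\eta)\,d\eta/\eta$ with $\theta\in C_c^\infty(0,\infty)$.

Let $\psi$ be either $\psi_1$ or $\psi_2$, and $e=\omega*\psi$. The $E$-valued function $V(\eta)=\eta^{-1}\theta(\eta)U_\eta\psi$ is Lipschitz, has compact support, and has integral $e$. For the polynomial
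\[
\Pi_\lambda(z)=\sum_{k\ge1}k^{-1-1/p}\theta(k/\lambda)z^k,\qquad\lambda\geq2,
\]
the function $c_z$ at $z=e^{ix}$ equals
\[
C_\lambda(x)=U_\lambda\Big(\frac1\lambda\sum_kV(k/\lambda)e^{ikx}\Big).
\]
Comparison with the integral and Abel summation give, respectively,
\[
\|C_\lambda(x)-U_\lambda e\|_E\le C_\theta\big(\lambda|x|+\lambda^{-1}\big),\qquad\|C_\lambda(x)\|_E\le\frac{C_\theta}{\lambda|x|}.
\]

Now take $g=\sum_{l=1}^N\Pi_{\lambda^l}$. Given $x$, let $M$ be the number of $l\le N$ with $\lambda^l|x|\le1$. Use the first estimate for $l\le M$ and the second for $l>M$. The errors form geometric series, so
\[
\Big\|c_{e^{ix}}-\sum_{l=1}^MU_{\lambda^l}e\Big\|_E\le5C_\theta
\]
for all $x$, $N$ and $\lambda\geq2$. Since $g$ is a polynomial, the maximum principle gives $\cN_\phi(g)=\max_x\|c_{e^{ix}}\|_E$.

We bound $\cN_{\phi_2}(g)$ from below by taking $x=0$, where $M=N$, and bound $\cN_{\phi_1}(g)$ from above using all $M\le N$. Letting $\lambda\to\infty$ and applying Lemma \ref{sep}, we obtain
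\[
N^{1/p'}\|\omega*\psi_2\|_E\le CN^{1/p'}\|\omega*\psi_1\|_E+C'_\theta .
\]
Since $p'<\infty$, \eqref{conv} follows as $N\to\infty$.
\end{proof}

It remains to show that \eqref{conv} and \eqref{mult} are equivalent. Put
\[
h_i(\tau)=\hat\omega(\tau)\widetilde\phi_i(1/p+i\tau)/\gamma(\tau),\qquad i=1,2,
\]
so that $h_2=\Theta h_1$ off $Z$. By Lemma \ref{mellin}, \eqref{conv} says that $\|h_2\|_{\cA_p}\lesssim\|h_1\|_{\cA_p}$. Every $h\in C_c^\infty(\RR\setminus Z)$ arises as $h_1$ for some $\omega$. So \eqref{conv} implies \eqref{mult}.

Assume \eqref{mult}. By density it is enough to prove \eqref{conv} when $\hat\omega\in C_c^\infty(\RR)$. Let $\rho$ be a smooth bump equal to $1$ near $0$. Let $\rho_\eps(\tau)$ be the sum of $\rho((\tau-\tau_0)/\eps)$ over the finitely many $\tau_0\in Z\cap\operatorname{supp}\hat\omega$. For small $\eps$, \eqref{mult} applies to $(1-\rho_\eps)h_1$. So it suffices to see that $\rho_\eps h_i\to0$ in $\mathcal FL^{p'}$, which embeds in $\cA_p$.

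If $p<\infty$, this norm is $O(\eps^{1/p})$. If $p=\infty$, iterating \eqref{mult} gives
\[
\|\Theta^nh\|_\infty\le\|\Theta^nh\|_{\cA_\infty}\le C^n\|h\|_{\cA_\infty},
\]
so $\Theta$ is bounded. Then both $h_1$ and $h_2$ vanish on $Z$, and the norm is $O(\eps)$.

Finally, for $p<\infty$ the same cutoff argument shows that $C_c^\infty(\RR\setminus Z)$ is dense in $\cA_p=\mathcal FL^{p'}$. Thus \eqref{mult} says that $\Theta$ is a Fourier multiplier of $L^{p'}$, or equivalently of $L^p$. \qed

\subsection*{Proof of Corollary \ref{poly}} The profile in \eqref{ma} has $\psi(\xi)=\sum_la_l\xi^l(1+\xi)^{-n}$. By \eqref{mel} and the Beta integral,
\[
\widetilde\phi(\zeta)=\frac{\pi\zeta}{\sin\pi\zeta}\,\frac{Q_a(\zeta)}{(n-1)!}.
\]
So $\Theta$ is a nonzero constant multiple of $Q_b/Q_a$ on the line. We have seen that \eqref{mult} forces $\Theta$ to be bounded. Conversely, partial fractions show that a bounded rational function on $\RR$ is the Fourier transform of a finite measure, so it satisfies \eqref{mult}.

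For $T_g$ the polynomial is $1$, so the two classes in (i) coincide exactly when $Q_a$ is constant. Evaluation at $0,-1,\dots,1-n$ shows that the polynomials $(\zeta)_l(1-\zeta)_{n-1-l}$ are linearly independent. By Vandermonde's identity, their sum with the weights $\binom{n-1}l$ is constant. This proves (i).

The polynomial of $\III^n(fg^{(n)})$ is $(1-\zeta)_{n-1}$. It has degree $n-1$ and no zero on the line, which gives (ii). It also gives (iii), since the polynomial of every term has degree $n-1$, and the coefficient of $\zeta^{n-1}$ in $Q_a$ is $\pm\sum_l(-1)^la_l$. \qed

\subsection{Compactness}

We now prove Theorem \ref{compact}. Let $T=T^m_g$ be bounded. Put $\alpha_+=\max(\alpha,0)$ and $N=\lfloor\alpha_+\rfloor$. By \eqref{D2} and Theorem \ref{rigid},
\[
T=S+T^{\sigma_N}_g,
\]
where $Sf=D^{-\alpha}(fP_\alpha(D)g)$ if $\alpha$ is a positive integer, and $S=0$ otherwise. (In the range not covered by that theorem, $N=0$.)

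For $r<1$ the operator $T^{\sigma_N}_{g^r}$ is compact. Indeed, by \eqref{basic} and \eqref{max},
\[
\|T^{\sigma_N}_{g^r}f_\mu\|_q\le C_{g,r}2^{-(N+1)\mu}\|f_\mu^*\|_q\le C'_{g,r}2^{-(N+1-\alpha_+)\mu}\|f\|_p ,
\]
so it is a norm convergent sum of finite rank operators. If $S=0$, then $T^m_{g^r}=T^{\sigma_N}_{g^r}$. The conditions of the theorem are therefore sufficient.

Conversely, let $T$ be compact. Since $T$ is continuous for locally uniform convergence, it sends bounded sequences that tend to $0$ locally uniformly to norm null sequences. It follows that $\|T(R_{-t}-1)\|\to0$ as $t\to0$.

We claim that also $\|(R_t-1)T\|\to0$. For $q<\infty$ this holds because rotations are strongly continuous on $H^q$. For $q=\infty$ it suffices to show that $T$ maps into the disc algebra. Let $\gamma_j=m(j,D)g=z^{-j}Tz^j$, so that $\|\gamma_j\|_\infty\to0$. For fixed $j$ and large $k$, the difference $m(j,k)-m(0,k)$ is a smooth function of $1/k$ which vanishes at $0$. As $g\in\cB$ by Proposition \ref{lower}, the dyadic pieces of $\gamma_j-\gamma_0$ are $O(2^{-\nu})$. So $\gamma_j-\gamma_0$ is in the disc algebra. Letting $j\to\infty$, we see that $\gamma_0$ is as well, and hence so is every $\gamma_j$. Thus $Tf^r$ is in the disc algebra for $f\in H^p$, and $Tf^r\to Tf$ in norm by compactness. This proves the claim.

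Consequently $\|R_tTR_{-t}-T\|\to0$, and Lemma \ref{dil} gives $\|T^m_{g^r}-T\|\to0$.

Suppose now that $\alpha$ is a positive integer. By Proposition \ref{lower}, $g^r\to g$ in $\Lambda_\alpha$. So $T^{\sigma_N}_g$ is compact by Lemma \ref{upper}(b), and hence so is $S$. Then $\|SF_w\|_q\to0$ as $|w|\to1$, and \eqref{crit} forces $P_\alpha(D)g=0$.

For the last assertion, consider the symbols with $P_i(D)g=0$ for all $i\le\alpha$, a condition preserved by dilations. The proof of Theorem \ref{rigid} shows that, on these symbols, $\|T^m_g\|+\sum_{k\le K}|\hat g(k)|$ is comparable to the norm of $g$ in the relevant space. In each of these spaces, $g^r\to g$ exactly when $g$ is a limit of polynomials. \qed

\end{document}
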